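\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{framed}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PCSP}{\operatorname{PCSP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A Short Proof of the Characterization of the Combined\\ Basic LP and Affine Relaxation for Promise CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

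\begin{abstract}
A promise constraint satisfaction problem asks us to tell instances that are
satisfiable under a strict reading of their constraints from instances that are
unsatisfiable even under a weak reading. A basic algorithm for such problems
solves a linear program and then solves the same equations over the integers, on
the support of the linear program. Brakensiek, Guruswami, Wrochna, and
\v{Z}ivn\'y proved that this algorithm is correct exactly for the problems with
block-symmetric polymorphisms of arbitrarily large width, and that two blocks of
sizes $L$ and $L+1$ always suffice.

\smallskip
We give a short, self-contained proof of their theorem. Normalize the linear
program to total weight $L$ instead of $1$, and ask for a solution in non-negative
integers. The algorithm accepts if and only if there are such solutions for two
consecutive values of $L$, and this happens if and only if there are such
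solutions for all large $L$. Both directions of the theorem follow from this
observation in a few lines. The proof uses no minions, no infinite structures, and
no outside results.
\end{abstract}

\section{Introduction}

Which features of a computational problem allow a given algorithm to solve it? For
constraint satisfaction problems (CSPs), the answer is usually stated in terms of
\emph{polymorphisms}, the operations that combine several satisfying assignments
into a new one. Polymorphisms mark the boundary of tractability for finite-domain
CSPs~\cite{Bul17,Zhu20}. They also govern \emph{promise CSPs}
(PCSPs)~\cite{AGH17,BBKO21}, where an instance is promised either to be satisfiable
in a structure $\bA$ or to be unsatisfiable in a more permissive structure $\bB$.
Approximate graph coloring is the best-known example; see~\cite{KO22} for a survey.

The \emph{BLP+Affine algorithm} (also called BLP+AIP) of Brakensiek and
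Guruswami~\cite{BG20} combines linear programming with linear equations over the
integers. Its power was determined by Brakensiek, Guruswami, Wrochna, and
\v{Z}ivn\'y~\cite{BGWZ20}. It solves a PCSP if and only if there are polymorphisms
whose coordinates split into arbitrarily large blocks, with full symmetry inside
each block. Moreover, one can then find such a polymorphism with exactly two
blocks, of sizes $L$ and $L+1$, for every $L$. This theorem is a standard tool both
for proving tractability and for ruling the algorithm out
(e.g.,~\cite{NZ24,NVZ26}).

This work gives a simpler proof of the whole theorem (Theorem~\ref{thm:char}). We
look at the non-negative integer solutions of the linear program when its total
weight is changed from $1$ to $L$. These solutions can be added, so the achievable
weights are closed under addition. We show that the algorithm accepts precisely
when two consecutive weights are achievable, or equivalently when all large weights
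are (Lemma~\ref{lem:weights}). A solution of weight $L$ is a homomorphism to the
finite structure $\bS_L$ of multisets of size $L$, and a block-symmetric
polymorphism is a homomorphism from a product of such structures to $\bB$
(Lemma~\ref{lem:dictionary}). Thus an accepted instance maps to every product of
large multiset structures, which gives sufficiency. In the other direction,
$\bS_L\times\bS_{L+1}$ is itself an accepted instance, which gives necessity.

We now compare this with earlier proofs. In~\cite{BGWZ20}, the two directions use
different methods. Sufficiency is a rounding argument, carried out for one block
and then for several. Necessity passes through an infinite \emph{minion} built from
the relaxation. Acceptance is recast as a homomorphism to the free structure of
this minion, and a compactness theorem maps that infinite structure to $\bB$. A
lemma of Barto, Bul\'in, Krokhin, and Opr\v{s}al~\cite[Lemma~4.4]{BBKO21} converts
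the result into a minion homomorphism, from which the polymorphisms are read off.
The later accounts that we know of quote the theorem or work with minions as well
(e.g.,~\cite{KO22,CZ23,Zhu25}). Our proof needs none of these steps. It also
performs the rounding only once, on the solution vector as a whole and without
reference to polymorphisms or blocks.

The ingredients have clear precedents. Two formulas in the proof of
Lemma~\ref{lem:weights} come from~\cite{BGWZ20}: the solution of weight $L$ is in
essence their rounding vector, and the average and difference of two solutions
correspond to their minion element with coefficients $1/(2L+1)$ and $\pm1$. For the
Basic LP alone, the link with multisets and symmetric polymorphisms goes back to
Kun et al.~\cite{KOTYZ12} and Thapper and \v{Z}ivn\'y~\cite{TZ12}. In that setting
it is standard to prove necessity by running the LP on the instance that describes
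the desired polymorphism (see~\cite[Section~1.6.1]{Bra22}). Closest to our work,
Viola and \v{Z}ivn\'y~\cite{VZ21} introduced a valued version of
$\bS_L\times\bS_{L+1}$, the \emph{bimultiset structure}, and used it to extend the
sufficiency direction to valued problems. We therefore claim no novelty for
Lemma~\ref{lem:dictionary}. Our contribution is the description of acceptance in
Lemma~\ref{lem:weights}, which removes the LP and the affine system from the
problem and makes both directions immediate.

\section{Notation}

We write $[k]=\{1,\dots,k\}$. A \emph{signature} $\tau$ is a possibly infinite set
of relation symbols, each with a positive arity. A \emph{structure} $\bA$ consists
of a domain $A$ and a relation $R^\bA\subseteq A^k$ for each $k$-ary $R\in\tau$. A
\emph{homomorphism} from $\bA$ to $\bB$ is a map from $A$ to $B$ that sends every
tuple of $R^\bA$ into $R^\bB$, for all $R$. We write $\bA\to\bB$ if there is one.

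The \emph{product} of finitely many structures has the Cartesian product as its
domain, and a tuple lies in a relation of the product when its projection to each
factor lies in the corresponding relation. So a structure maps to a product if and
only if it maps to every factor.

\subsection{Promise CSPs}

A \emph{promise template} is a pair $(\bA,\bB)$ of structures with finite domains
such that $\bA\to\bB$. An \emph{instance} $\bX$ has a finite set $X$ of variables
and finitely many \emph{constraints} $c=(R,(x_1,\dots,x_k))$, where $R\in\tau$ is
$k$-ary and $x_i\in X$. We regard $\bX$ as a structure on $X$ whose tuples are the
constraints, so that satisfying assignments are homomorphisms. The decision problem
$\PCSP(\bA,\bB)$ is to distinguish $\bX\to\bA$ from $\bX\not\to\bB$.

\subsection{Polymorphisms}

An \emph{$R$-matrix} is a matrix all of whose rows belong to $R^\bA$. A map
$f\colon A^L\to B$ is a \emph{polymorphism} of $(\bA,\bB)$ if, for every $R$,
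applying $f$ to the columns of any $R$-matrix with $L$ rows gives a tuple of
$R^\bB$.

We call $f$ \emph{block-symmetric with block sizes $L_1,\dots,L_\kappa$} if its
coordinates can be partitioned into blocks of these sizes so that permuting the
arguments inside a block never changes the value. Its \emph{width} is the maximum,
over such partitions, of the size of the smallest block. Reordering the coordinates
of a polymorphism gives a polymorphism, so we always take the blocks to be
consecutive intervals.

\subsection{The Two Relaxations}

Fix $\bA$ and an instance $\bX$. Consider vectors $z$ with a coordinate $z_x(a)$
for each $x\in X$ and $a\in A$, and a coordinate $z_c(y)$ for each constraint
$c=(R,(x_1,\dots,x_k))$ and each $y\in R^\bA$. We say that $z$ is a \emph{solution
of weight $t$} if
\begin{align}
  \sum_{a\in A}z_x(a)=t,\qquad \sum_{y\in R^\bA}z_c(y)&=t
    &&\text{for all $x$ and $c$,}\label{eq:weight}\\
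  \sum_{y\in R^\bA:\ y_i=a}z_c(y)&=z_{x_i}(a)
    &&\text{for all $c$, $i\in[k]$, and $a\in A$.}\label{eq:marginal}
\end{align}
These equations are linear in $(z,t)$. Hence if $z$ and $z'$ are solutions of
weights $t$ and $t'$, then $\alpha z+\beta z'$ is a solution of weight
$\alpha t+\beta t'$. We use three kinds of solutions:
\begin{itemize}
  \item an \emph{LP solution} is non-negative, rational, and of weight $1$;
  \item an \emph{affine solution} is integral and of weight $1$;
  \item a \emph{counting solution} is non-negative, integral, and of positive weight.
\end{itemize}
The first two are the feasible points of the Basic LP and of the affine
relaxation.\footnote{As in the free-structure formulation in~\cite{BGWZ20},
Eq.~\eqref{eq:marginal} is imposed at each position of a constraint, even if a
variable is repeated. Appendix~\ref{app:repeat} shows that the other common
convention leads to the same theorem.} The \emph{support} $\supp z$ is the set of
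coordinates at which $z$ is nonzero.

\section{BLP+Affine Algorithm and Analysis by Weights}\label{sec:alg}

Figure~\ref{fig:alg} recalls the algorithm.

\begin{figure}[h]
\begin{framed}
\begin{enumerate}
  \item If $\bX$ has no LP solution, \textbf{Reject}. Otherwise, let $p^*$ be a
    point in the relative interior of the polytope of LP solutions.
  \item If some affine solution $q$ has $\supp q\subseteq\supp p^*$,
    \textbf{Accept}. Otherwise, \textbf{Reject}.
\end{enumerate}
\end{framed}
\caption{The BLP+Affine algorithm of~\cite{BG20,BGWZ20}.}
\label{fig:alg}
\end{figure}

\begin{definition}
The algorithm \emph{correctly solves} $\PCSP(\bA,\bB)$ if it accepts whenever
$\bX\to\bA$ and rejects whenever $\bX\not\to\bB$.
\end{definition}

A non-negative coordinate that vanishes at a relative interior point of a polytope
vanishes on the whole polytope. So $\supp p^*$ contains the support of every LP
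solution, and the algorithm accepts $\bX$ if and only if
\begin{equation}\label{eq:accept}
  \text{there are an LP solution $p$ and an affine solution $q$ with }
  \supp q\subseteq\supp p.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:weights}
For every instance $\bX$, the following are equivalent:
\begin{enumerate}
  \item[(a)] The BLP+Affine algorithm accepts $\bX$.
  \item[(b)] For some $N\ge1$, $\bX$ has counting solutions of weights $N$ and $N+1$.
  \item[(c)] $\bX$ has counting solutions of all sufficiently large integer weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Take $p$ and $q$ as in~\eqref{eq:accept}. Let $N$ be a common
denominator of the entries of $p$, so large that $Np+q\ge0$. This is possible
because $q$ is zero wherever $p$ is. Then $Np$ and $Np+q$ are counting solutions of
weights $N$ and $N+1$.

(b)$\Rightarrow$(a). Let $z$ and $z'$ be counting solutions of weights $N$ and
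$N+1$. Then $p=(z+z')/(2N+1)$ is an LP solution and $q=z'-z$ is an affine solution.
Wherever $p$ is zero, so are $z$ and $z'$, and hence $q$.

(b)$\Rightarrow$(c). Take $z$ and $z'$ as above. Write any $L\ge N^2$ as $L=uN+v$
with integers $0\le v<N\le u$. Then $(u-v)z+vz'$ is a counting solution of weight
$L$.

(c)$\Rightarrow$(b) is trivial.
\end{proof}

\section{From Weights to Block-Symmetric Polymorphisms}\label{sec:multiset}

The \emph{histogram} of a tuple over $A$ is the function $A\to\ZZ_{\ge0}$ that
counts the occurrences of each element. For $L\ge1$, the \emph{multiset structure}
$\bS_L$ has as its domain the histograms of tuples in $A^L$, that is, the functions
$A\to\ZZ_{\ge0}$ with sum $L$. A tuple $(h_1,\dots,h_k)$ belongs to $R^{\bS_L}$ if
$h_1,\dots,h_k$ are the histograms of the columns of some $R$-matrix with $L$ rows.

\begin{lemma}\label{lem:dictionary}
Let $(\bA,\bB)$ be a promise template.
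\begin{enumerate}
  \item[(i)] An instance $\bX$ has a counting solution of weight $L$ if and only if
    $\bX\to\bS_L$.
  \item[(ii)] There is a block-symmetric polymorphism with block sizes
    $L_1,\dots,L_\kappa$ if and only if
    $\bS_{L_1}\times\dots\times\bS_{L_\kappa}\to\bB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to the order of its rows, an $R$-matrix with $L$ rows is a function
$z_c\colon R^\bA\to\ZZ_{\ge0}$ with sum $L$, where $z_c(y)$ counts the rows equal
to $y$. The left side of~\eqref{eq:marginal} counts the occurrences of $a$ in
column $i$. So a counting solution of weight $L$ is exactly an assignment
$x\mapsto z_x$ of elements of $\bS_L$ to the variables, together with a matrix for
each constraint witnessing that the constraint is satisfied.

(ii) Let $\bP$ be the product, with domain $P$, and let $L=L_1+\dots+L_\kappa$. Let
$\mu\colon A^L\to P$ record the histogram of each block. This map is onto, and two
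tuples have the same image exactly when they differ by permutations inside the
blocks. So the maps $A^L\to B$ that are symmetric in these blocks are the maps
$g\circ\mu$ with $g\colon P\to B$. An $R$-matrix with $L$ rows is a stack of
$R$-matrices with $L_1,\dots,L_\kappa$ rows. Hence $R^\bP$ consists exactly of the
tuples obtained by applying $\mu$ to the columns of an $R$-matrix with $L$ rows.
Therefore $g\circ\mu$ is a polymorphism if and only if $g$ is a homomorphism.
\end{proof}

\section{Characterizing the Power of the Algorithm}\label{sec:char}

We can now prove the theorem of Brakensiek, Guruswami, Wrochna, and \v{Z}ivn\'y.

\begin{theorem}[\cite{BGWZ20}]\label{thm:char}
For every promise template $(\bA,\bB)$, the following are equivalent:
\begin{enumerate}
  \item[(1)] The BLP+Affine algorithm correctly solves $\PCSP(\bA,\bB)$.
  \item[(2)] $(\bA,\bB)$ has block-symmetric polymorphisms of arbitrarily large width.
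  \item[(3)] For every $L\ge1$, $(\bA,\bB)$ has a block-symmetric polymorphism of
    arity $2L+1$ with block sizes $L$ and $L+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Regard $\bP=\bS_L\times\bS_{L+1}$ as an
instance.\footnote{If $\tau$ is infinite, $\bP$ may have infinitely many
constraints. In that case, for each of the finitely many maps $P\to B$ that is not
a homomorphism, keep one constraint that it violates, and discard all other
constraints. The resulting instance still maps to both factors, and it has the same
homomorphisms to $\bB$ as $\bP$.} It maps to $\bS_L$ and to $\bS_{L+1}$ by the two
projections, so the algorithm accepts it by Lemmas~\ref{lem:dictionary}(i)
and~\ref{lem:weights}. Since the algorithm is correct, $\bP\to\bB$.
Lemma~\ref{lem:dictionary}(ii) gives the polymorphism.

(3)$\Rightarrow$(2). The polymorphism in (3) has width at least $L$.

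(2)$\Rightarrow$(1). If $\bX\to\bA$, then the $0/1$ vector of a satisfying
assignment serves as both $p$ and $q$ in~\eqref{eq:accept}, so $\bX$ is accepted.
Now let $\bX$ be any accepted instance. By Lemmas~\ref{lem:weights}
and~\ref{lem:dictionary}(i), there is an $L_0$ such that $\bX\to\bS_L$ for all
$L\ge L_0$. Choose a block-symmetric polymorphism with block sizes
$L_1,\dots,L_\kappa\ge L_0$. By Lemma~\ref{lem:dictionary}(ii),
\[
  \bX\ \to\ \bS_{L_1}\times\dots\times\bS_{L_\kappa}\ \to\ \bB.\qedhere
\]
\end{proof}

The case of a single block shows that symmetric polymorphisms of arbitrarily large
arities make the algorithm correct, which is the other tractability theorem
of~\cite{BGWZ20}.

\section{Concluding Remarks}

Lemmas~\ref{lem:weights} and~\ref{lem:dictionary} describe the algorithm on each
instance, with no reference to $\bB$:
\begin{equation}\label{eq:union}
  \text{$\bX$ is accepted}\quad\Longleftrightarrow\quad
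  \bX\to\bS_N\times\bS_{N+1}\ \text{ for some }N\ge1.
\end{equation}
This often makes acceptance easy to check by hand. We illustrate it on a template
that~\cite{BGWZ20} attributes to Opr\v{s}al.

\begin{example}
Let $\bA$ be the disjoint union of a directed $2$-cycle and a directed $3$-cycle.
The algorithm does not correctly solve $\PCSP(\bA,\bA)$.
\end{example}

\begin{proof}
The arcs of the $2$-cycle form a matrix whose two columns have the same histogram,
so $\bS_2$ has a loop. Likewise $\bS_3$ has a loop. By~\eqref{eq:union}, every
digraph is accepted, including the directed $5$-cycle, which does not map to $\bA$.
\end{proof}

The proof of Theorem~\ref{thm:char} also gives some extra information. Suppose that
$\tau$ is finite. Then we never used that $B$ is finite, so the theorem holds for
infinite $\bB$ too; sufficiency in this setting is due to~\cite{VZ21}. Also, if (3)
fails for some $L$, then $\bS_L\times\bS_{L+1}$ is an explicit instance on which
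the algorithm errs, and it has at most $(L+2)^{2(|A|-1)}$ variables.

On the way to their theorem, the authors of~\cite{BGWZ20} prove that correctness is
also equivalent to the existence of a certain minion homomorphism. That lemma is of
independent interest, and we neither use nor reprove it. Minions remain the route
to the known characterizations of stronger algorithms, such as CLAP~\cite{CZ23} and
the singleton relaxations~\cite{Zhu25}.

\medskip
\textbf{Question.} Can the instances accepted by these stronger algorithms be
described by explicit finite structures, as in~\eqref{eq:union}, in a way that
shortens the proofs of their characterizations?

\appendix

\section{Constraints with Repeated Variables}\label{app:repeat}

Some formulations of the relaxations also require $z_c(y)=0$ whenever $x_i=x_j$ but
$y_i\ne y_j$. Call the resulting algorithm the \emph{variant}. We check that it
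correctly solves the same templates as the algorithm in Figure~\ref{fig:alg}, so
that Theorem~\ref{thm:char} holds under either convention.

The variant accepts every instance that is satisfiable in $\bA$.
By~\eqref{eq:accept}, it accepts only instances that the original algorithm
accepts. So if the original is correct, then so is the variant.

Conversely, suppose that the variant is correct and that the original accepts
$\bX$. Let $K\ge1$ bound the arities of the constraints of $\bX$. Define an
instance $\bX'$ on $X\times[K|B|]$ by replacing each constraint
$(R,(x_1,\dots,x_k))$ with the constraints
\[
  \bigl(R,((x_1,s_1),\dots,(x_k,s_k))\bigr)
  \qquad\text{for all pairwise distinct }s_1,\dots,s_k\in[K|B|].
\]
Since $\bX'\to\bX$, the original accepts $\bX'$ by~\eqref{eq:union}. No constraint
of $\bX'$ repeats a variable, so the variant accepts it too, and there is a
homomorphism $h\colon\bX'\to\bB$. For each $x\in X$, let $g(x)$ be a value that
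$h(x,\cdot)$ takes at least $K$ times. Given a constraint $(R,(x_1,\dots,x_k))$ of
$\bX$, we can choose distinct $s_1,\dots,s_k$, one at a time, with
$h(x_i,s_i)=g(x_i)$. Hence $(g(x_1),\dots,g(x_k))\in R^\bB$, and so $\bX\to\bB$.

\end{document}
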